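# Reed–Solomon codes at the rack-aware cut-set bound: linear alphabets at every rate, and a converse for arbitrary racks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed number of racks, we construct Reed–Solomon codes with alphabet size linear in the length that meet the rack-aware cut-set bound for all dimensions and repair degrees simultaneously. Jin, Luo and Xing claimed linear alphabets for three special families. We show that those families miss the bound whenever the dimension is at least three times the rack size. We also prove a converse for every choice of evaluation points, every assignment to racks, and nonlinear repair. For constant rate and most dimensions, it shows that the largest number of racks compatible with a polynomial alphabet has order $\log\log n/\log\log\log n$. For half of the residues of the dimension modulo the rack size, we characterize the possible fields exactly, when the rack size is a suitable power of the characteristic.

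## 1. Model, previous work and results

Let $F=\mathbb F_q$, where $q=p^\ell$ and $p$ is **prime**. A *layout* consists of $r$ disjoint sets $A_1,\dots,A_r\subset F$ of size $u$, called racks. The Reed–Solomon (RS) code of length $n=ru$ and dimension $k$ stores the values of $f\in F[x]_{<k}$ at these points. Throughout,

$$k=mu+v,\qquad 0\le v<u,\qquad 1\le m\le d\le r-1,\qquad s=d-m+1.$$

Let $\alpha\in A_i$ be a failed node and let $D\not\ni i$ be a set of $d$ helper racks. A *repair scheme* consists of arbitrary functions $\mu_j$ on $F^{A_j}$, for $j\in D$, such that $f(\alpha)$ is determined by the messages $\mu_j(f|_{A_j})$ and the values of $f$ on $A_i\setminus\{\alpha\}$. Its bandwidth obeys the cut-set bound [4]:

$$\sum_{j\in D}\log|\operatorname{im}\mu_j|\ \ge\ \frac ds\log q .$$

The layout is **$(k,d)$-optimal** if equality is attainable for every $\alpha$ and every $D$. Column multipliers do not affect repair, so our results also apply to generalized RS codes.

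### Previous work

For $u=1$, Tamo, Ye and Barg [10] constructed optimal RS codes and proved a superexponential lower bound on the extension degree. Qiu, Fang, Xia and Fu [9] improved the construction. For $k\ge3$ and $d=n-1$, Li [7] and Fang, Qiu, Xia and Fu [3] determined the possible extension degrees exactly.

For general $u$, Chen and Barg [2] constructed optimal RS codes with $\log q>u^r$. The optimal codes of Wang and Chen [11] have extension degree about $r^r$ over their base field. Wang et al. [12] obtain smaller degrees, but meet the bound only asymptotically. Yang, Cai and Tang [13] lift repair schemes from $u=1$ to layouts whose racks are fibres of a polynomial.

Jin, Luo and Xing [6, Theorems 5.3–5.5] claimed three optimal families with $q\approx n$. These require $d=r-1$, special values of $r$, and arithmetic restrictions on $k$. Section 6 shows that all three fail whenever $k\ge3u$. We know of no earlier valid family with a linear alphabet, $m\ge3$ and $s\ge2$.

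Lower bounds for $u=1$ do not automatically extend to racks. For example, the array codes of Zhou and Zhang [14] have sub-packetization only $s$ once $u-v\ge r$.

### New results

**Theorem 1 (linear alphabets).** Fix $r\ge3$. Let $\Pi$ be the product of the first $r$ primes that are at least $r$. Put $L=\Pi\cdot\operatorname{lcm}(1,\dots,r)$, so that $\ln L=(1+o(1))\,r\ln r$ as $r\to\infty$.

(a) Let $u=p^e$, and let $\ell\ge e+r-1$ be a multiple of $L$. Then $\mathbb F_{p^\ell}$ contains an explicit layout that is $(k,d)$-optimal for **all** $k$ and $d$. Thus $q=O_{p,r}(n)$ is attainable for every $e$. When $L\mid e+r-1$, one can take
$$q=\frac{p^{r-1}}{r}\,n .$$

(b) As $u\to\infty$ through all integers, there are layouts with $q=(\Pi^2/r+o(1))n$ that are $(k,d)$-optimal for all $k,d$ with $v\le(1-o(1))u$.

Write $\omega(\ell)$ for the number of distinct primes dividing $\ell$.

**Theorem 2 (converse for arbitrary layouts).** Let $m\ge3$, $s\ge2$ and $t=\lfloor u/(v+1)\rfloor$. If $\mathbb F_{p^\ell}$ contains a $(k,d)$-optimal layout, then
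$$\omega(\ell)\ \ge\ \frac mt-3 .$$

**Theorem 3 (exact characterization).** Let $m\ge3$, $s\ge2$ and $2(v+1)>u$.

(a) If $F$ contains a $(k,d)$-optimal layout with $r$ racks of size $u$, then it contains an $(m,d)$-optimal layout with $r$ racks of size one.

(b) If $u$ is a power of $p$ and $q\ge p^{r-1}u$, the converse also holds.

(c) Under the assumptions of (b), with $d=r-1$, an optimal layout exists if and only if $s g_1\cdots g_r\mid\ell$ for some pairwise coprime integers $g_i\ge s$.

**Corollary 4 (number of racks).** Fix $\delta>0$. Optimal layouts with $s\ge2$, $k\ge\delta n$, $v+1\ge\delta u$ and $q\le n^{O(1)}$ satisfy
$$r=O_\delta\!\left(\frac{\log\log n}{\log\log\log n}\right).$$
For infinitely many $n$ this order is attained, for all $k$ and $d$, with $q=n(\log n)^{o(1)}$.

*Proof.* Theorem 2 gives $\omega(\ell)\ge\delta^2r-O(1)$. Since $\ell\ge\omega(\ell)!$, we get $\log\log q=\Omega_\delta(r\log r)$. For attainment, take $p=2$, $\ell=L$ and $e=L-r+1$ in Theorem 1(a). ∎

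This restriction on $r$ concerns exact equality only.

**Proposition 5.** Fix $s\ge2$ and $\varepsilon>0$. There are arbitrarily long layouts with $q=O_{s,\varepsilon}(n)$ and $r=n^{\Omega_{s,\varepsilon}(1)}$ whose bandwidth, for $d=r-1$ and $m=r-s$, is at most $1+\varepsilon$ times the cut-set bound.

**Limitations.** The constant in Theorem 1 depends on $r$, and we do not know whether it must. Theorem 2 is vacuous when $v+1$ is smaller than about $3u/m$. The fields in Theorem 1 are very large, which the converses show is unavoidable in their ranges.

### Results used without proof

**Fact A** ([9, Theorem 3], extending [10]). Let $K\subset F$ be finite fields. Suppose $y\in F$ satisfies $[K(y):K]\ge s$ and $s\mid[F:K(y)]$. Then some $K$-subspace $S$ satisfies $F=S\oplus yS\oplus\dots\oplus y^{s-1}S$. (The cited statement has $[F:K(y)]=s$. The general case follows by taking direct sums.)

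For $Y\subset F$, let $\kappa(Y)$ be the subfield generated by the cross-ratios of quadruples of distinct points of $Y$.

**Fact B** ([3, Section III], [7, Section IV]). Let $|Y|=m+s$, with $m\ge3$ and $s\ge2$. Suppose that every coordinate of the dimension-$m$ RS code on $Y$ has $\mathbb F_p$-linear repair from all the others at the cut-set bound. Then:

1. $\kappa(Y\setminus\{y\})\ne\kappa(Y)$ for every $y\in Y$.
2. $s g_1\cdots g_{m+s}\mid\ell$ for some pairwise coprime integers $g_i\ge s$.

**Fact C** ([1, Theorem 1.1]). Every generating set of the algebra of $w\times w$ matrices over a field contains a generating subset of size at most $2w-1$.

## 2. Repair spaces

Put $P_j=\prod_{\gamma\in A_j}(x-\gamma)$ and $P_U=\prod_{j\in U}P_j$. Let $\operatorname{Tr}$ be the trace from $F$ to $\mathbb F_p$.

Fix $\alpha\in A_i$ and $D$, and let $\Omega=A_i\cup\bigcup_{j\in D}A_j$. The dual of the code restricted to $\Omega$ consists of the vectors $(\nu_\gamma h(\gamma))_{\gamma\in\Omega}$ with $\deg h<su-v$, for certain fixed $\nu_\gamma\ne0$.

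A *repair space* is an $\mathbb F_p$-subspace $H\subset F[x]_{<su-v}$ such that evaluation at $\alpha$ is a bijection $H\to F$. It gives the trace scheme of [5] and [6, Theorem 3.1]. Rack $j$ sends the functional
$$w\mapsto\operatorname{Tr}\sum_{\gamma\in A_j}\nu_\gamma w(\gamma)f(\gamma)\qquad\text{on }H|_{A_j},$$
at a cost of $\dim_{\mathbb F_p}H|_{A_j}$ symbols of $\mathbb F_p$. The parity checks then give $\operatorname{Tr}(\nu_\alpha h(\alpha)f(\alpha))$ for every $h\in H$, and hence $f(\alpha)$.

Call $H$ *tight* if $\dim_{\mathbb F_p} H|_{A_j}\le\ell/s$ for every $j\in D$. A tight space attains the cut-set bound. The next lemma is the converse. It extends to racks the linearization that Li [7] proved for $u=1$.

**Lemma 6.** Let $m\ge3$ and $s\ge2$. Suppose some scheme for $(\alpha,D)$ attains the cut-set bound. Then $\beta=\ell/s$ is an integer and a tight repair space $H$ exists. Moreover, the spaces $H_U=H\cap P_UF[x]$ satisfy
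$$\dim_{\mathbb F_p}H_U=(s-|U|)\beta\qquad(U\subset D,\ |U|\le s).\tag{1}$$

*Proof.* Split $D=E\sqcup R$ with $|E|=s$ and $|R|=m-1$. Fix the values of $f$ on the racks in $R$ and on $A_i\setminus\{\alpha\}$. Then $f(\alpha)$ still takes all $q$ values, and the messages from $E$ determine it. Hence $\prod_{j\in E}|\operatorname{im}\mu_j|\ge q$.

Averaging the logarithms over $E$ shows that equality holds for every $E$. Since $s<d$, every image has size $q^{1/s}$, so $s\mid\ell$. Equality also gives the following.

$(*)$ With those values fixed, every tuple of messages from $E$ occurs, and these tuples correspond bijectively to the values of $f(\alpha)$.

Put $X_j=\mu_j^{-1}(\mu_j(0))$. After translating the scheme by a codeword, we may assume that $X_j$ is a largest fibre of $\mu_j$ for one $j$. That fibre has size at least $q^u/p^\beta$.

Suppose $f$ vanishes on $A_i$ and $f|_{A_a}\in X_a$ for all $a\in R$. We claim that $f|_{A_j}\in X_j$ for all $j\in E$. By $(*)$, some codeword $f'$ agrees with $f$ on the racks in $R$ and on $A_i\setminus\{\alpha\}$, and has $f'|_{A_j}\in X_j$ for all $j\in E$. The decoder cannot distinguish $f'$ from zero, so $f'(\alpha)=0=f(\alpha)$. By $(*)$ again, $f$ and $f'$ send the same messages. This proves the claim.

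Given distinct $a,b,j\in D$, choose $R$ containing $a,b$ but not $j$. Consider polynomials of degree less than $mu$ that vanish on $A_i$ and on the racks in $R\setminus\{a,b\}$. They are parametrized by their values $c_a,c_b$ on $A_a,A_b$, and their values on $A_j$ have the form $M_ac_a+M_bc_b$. Both linear maps are invertible, since a nonzero polynomial of degree less than $mu$ cannot vanish on $m$ racks. The claim gives
$$M_aX_a+M_bX_b\subset X_j .$$
These sets all contain zero, and $a,b,j$ were arbitrary. Hence all the $X_j$ have the same size, and $M_aX_a=M_bX_b=X_j$. So each $X_j$ is an additive subgroup of index at most $p^\beta$.

Let $C\subset F^\Omega$ be the restricted code. Let $N$ consist of the vectors that vanish on $A_i\setminus\{\alpha\}$ and lie in $X_j$ on each helper rack. For $\eta\in F$, the functional $c\mapsto\operatorname{Tr}(\eta\nu_\alpha c_\alpha)$ vanishes on $C\cap N$. It therefore lies in $C^\perp+N^\perp$ under the trace pairing. The trace dual of $C$ is its usual dual, so there is $h\in F[x]_{<su-v}$ with
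$$h(\alpha)=\eta,\qquad(\nu_\gamma h(\gamma))_{\gamma\in A_j}\in X_j^\perp\quad(j\in D).$$
As $\eta$ runs through an $\mathbb F_p$-basis of $F$, these polynomials span a tight repair space $H$.

Finally, for $|E|=s$, the restriction map $H\to\bigoplus_{j\in E}H|_{A_j}$ is injective by degree. Counting dimensions shows that it is bijective and that each summand has dimension $\beta$. This gives (1). ∎

For $|U|=s-2$, the $2\beta$-dimensional space $H_U$ contains $m+1$ subspaces $H_{U\cup\{j\}}$ of dimension $\beta$ that meet pairwise in zero. Counting nonzero vectors gives $m+1\le p^\beta+1$. So every optimal layout with $m\ge3$ and $s\ge2$ satisfies
$$q\ge m^s.\tag{2}$$

## 3. Constructions

We use two known steps.

**Lifting** (as in [2, 6, 13]). Suppose a polynomial $\varphi$ takes the constant value $y_j$ on $A_j$, where the $y_j$ are distinct, and
$$(s-1)\deg\varphi<su-v.\tag{3}$$
Let $H_0\subset F[Y]_{<s}$ be a repair space for $y_i$ in the dimension-$m$ code on $y_1,\dots,y_r$. Then $\{h(\varphi):h\in H_0\}$ is a repair space for every $\alpha\in A_i$, with the same cost at each helper. If $\deg\varphi=u$, then (3) holds for every $v$.

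**Coprime degrees** (as in [9, 10]). Suppose the $y_j$ have pairwise coprime degrees $g_j\ge\max(s,2)$ over a subfield $B$, and $s\prod_j g_j$ divides $[F:B]$. Apply Fact A to $y_i$ and $K=B(y_j:j\ne i)$. Let $H_0$ consist of the polynomials of degree less than $s$ with coefficients in $S$. Evaluation at $y_i$ is a bijection onto $F$, and evaluation at any other $y_j$ has image $S$. So $H_0$ is tight.

To obtain a linear alphabet, we choose the values $y_j$ first. We then find a polynomial of degree comparable to $q$ whose fibres over these values lie in the same field.

**Lemma 7.** Let $y_1,\dots,y_r\in F$ be distinct, and let $0\le e\le\ell-r+1$. There is a polynomial $\varphi\in F[x]$ of degree $p^e$ that takes each value $y_j$ at exactly $p^e$ points of $F$.

*Proof.* We use the classical duality of subspace polynomials. Choose an $\mathbb F_p$-subspace $Y$ of dimension $\ell-e$ containing every $y_j-y_1$. The polynomial $L_Y(x)=\prod_{y\in Y}(x-y)$ is additive, so $U=L_Y(F)$ is a subspace of dimension $e$. Define $L_U$ in the same way.

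The composition $L_U\circ L_Y$ is monic of degree $q$ and vanishes on $F$, so it equals $x^q-x$. Therefore
$$L_Y\circ L_U\circ L_Y=L_Y(x^q-x)=L_Y^q-L_Y .$$
Since $L_Y$ is nonconstant, $L_Y\circ L_U=x^q-x$. Thus $L_U$ maps $F$ into $Y$. Its kernel is $U$, so it maps onto $Y$. Take $\varphi=L_U+y_1$. ∎

**Proof of Theorem 1.** Let $\pi_1,\dots,\pi_r$ be the prime factors of $\Pi$. Every possible $s$ satisfies $s\le\pi_j$ and $s\Pi\mid L$.

(a) Choose $y_j$ of degree $\pi_j$ over $\mathbb F_p$. Take $\varphi$ from Lemma 7 and put $A_j=\varphi^{-1}(y_j)$. The two steps above give tight repair spaces for every $k$ and $d$. The least allowed $\ell$ is below $e+r-1+L$, which gives the bound on $q$.

(b) Let $Q$ be the least prime satisfying
$$Q\equiv1+\Pi\pmod{\Pi^2},\qquad Q^L-1\ge\Pi^2u,$$
and put $q=Q^L$. We have $Q^a\equiv1+a\Pi\pmod{\Pi^2}$. So $u'=(q-1)/\Pi^2$ is an integer, and $Q$ has order $\pi_j$ modulo $\pi_j^2$. By the prime number theorem for arithmetic progressions, $u\le u'=(1+o(1))u$.

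Let $y_j$ be a primitive $\pi_j^2$-th root of unity. It has degree $\pi_j$ over $\mathbb F_Q$, and it has $u'$ preimages in $F$ under $\varphi=x^{u'}$. Let $A_j$ consist of any $u$ of them. Condition (3) holds whenever
$$v\le u-1-r(u'-u)=(1-o(1))u .$$
The two steps apply with $B=\mathbb F_Q$, and $q=\Pi^2u'+1$. ∎

**Proof of Proposition 5.** We group the values into cosets, an idea used in [5, 8]. Fix an integer $c\ge s/\varepsilon$ and distinct primes $\pi_1,\dots,\pi_c\ge s$, with product $\Pi_0$. Let $Q\equiv1\pmod{\Pi_0}$ be a large prime, and put $q=Q^{s\Pi_0}$.

Let $\xi$ generate $\mathbb F_Q^*$, and choose $\theta_a$ with $\theta_a^{\pi_a}=\xi$. Then $\theta_a$ has degree $\pi_a$ over $\mathbb F_Q$. The $c$ disjoint cosets $\theta_a\mathbb F_Q^*$ lie in the subgroup of $F^*$ of order $\Pi_0(Q-1)$. Put $u=(q-1)/(\Pi_0(Q-1))$, and take as racks the fibres of $x^u$ over the elements of these cosets. Then
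$$q=(\Pi_0/c)n+1,\qquad r=c(Q-1)=\Theta(n^{1/(s\Pi_0)}).$$

To repair a node over $y\in\theta_a\mathbb F_Q^*$, apply Fact A with $K=\mathbb F_Q(\theta_b:b\ne a)$ and lift as before. Each helper over another coset costs $(\log q)/s$. Each of the remaining $Q-2\le d/c$ helpers costs at most $\log q$. The total is at most $(1+s/c)\,d(\log q)/s$. ∎

## 4. Proof of Theorem 2

For $u=1$, the argument of [10] finds subspaces invariant under certain scalars. With racks, these scalars become noncommuting $u\times u$ matrices. We use multiplication by polynomials of degree at most $v$ to reduce to modules of total dimension at most $t$.

Let $J=\{1,\dots,m+2\}$ and $J_0=J\setminus\{1,2,3\}$. Fix a set $U$ of $s-2$ further racks, which is possible because $m+s\le r$.

### Step 1. Operators and invariant subspaces

Let $\bar F$ be an algebraic closure of $F$. Put
$$V=\bar F[x]_{<u},\qquad\Lambda=\bar F[x]_{\le v}.$$
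For $j\in J\setminus\{1,2\}$, define $T_j\in GL(V)$ by
$$P_1g\equiv P_2\,T_jg\pmod{P_j}.$$
For $j\in J_0$, put $S_j=T_3^{-1}T_j$. Let
$$V_0=\{g\in V:\ \deg g<u-v,\ \deg T_3g<u-v\}.$$
If $g,S_jg\in V_0$, then $g$, $T_3g$, $S_jg$ and $T_jg$ all have degree less than $u-v$. Multiplying the defining congruences by $\lambda\in\Lambda$ gives
$$T_3(\lambda g)=\lambda T_3g\quad(g\in V_0),\qquad S_j(\lambda g)=\lambda S_jg\quad(g,S_jg\in V_0).\tag{4}$$

**Lemma 8.** For every $i\in J_0$ and $\alpha\in A_i$, there is a nonzero finite $\mathbb F_p$-subspace $G\subset V_0$ that is stable under $S_j$ for all $j\in J_0\setminus\{i\}$ and satisfies
$$(P_1g-P_2T_3g')(\alpha)\ne0\qquad(g,g'\in G,\ g\ne0).\tag{5}$$

*Proof.* Apply Lemma 6 with $D=(J\setminus\{i\})\cup U$. Put $H'=P_U^{-1}H_U\subset F[x]_{<2u-v}$. Evaluation at $\alpha$ is injective on $H'$. By (1),
$$H'=P_1G\oplus P_2G',$$
where $G,G'\subset F[x]_{<u-v}$ have dimension $\beta$ over $\mathbb F_p$.

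Let $j\in J\setminus\{1,2,i\}$. The elements of $H'$ divisible by $P_j$ are exactly the polynomials $P_1g-P_2T_jg$ with $g\in G$ and $T_jg\in G'$. By (1) they form a space of dimension $\beta$, so $T_jG=G'$. Hence $G\subset V_0$ and $S_jG=G$ for $j\in J_0\setminus\{i\}$. The polynomial in (5) is a nonzero element of $H'$, so it does not vanish at $\alpha$. ∎

### Step 2. There are few simple modules

For $I\subset J_0$, an *$I$-module* is an $\bar F$-subspace of $V$ stable under every $S_j$ with $j\in I$. Call it *low* if it lies in $V_0$.

Let $W$ be a low simple $I$-module. By (4), multiplication $\Lambda\otimes W\to V$ is a module homomorphism, where the operators act on the second factor. By Schur's lemma, every simple submodule of $\Lambda\otimes W$ has the form $\lambda\otimes W$ with $\lambda\ne0$. Since $\lambda W\ne0$, the multiplication map is injective. Its image $\Lambda W$ therefore satisfies:

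- $\Lambda W\cong W^{v+1}$;
- every nonzero submodule of $\Lambda W$ contains $\lambda W$ for some $0\ne\lambda\in\Lambda$.

Call low simple $I$-modules $W_1,\dots,W_N$ *independent* if the sum $\sum_a\Lambda W_a$ is direct. Since $\dim V=u$, an independent family satisfies
$$\sum_a\dim W_a\le t.\tag{6}$$
Pairwise nonisomorphic low simple modules are independent. In particular, there are at most $t$ isomorphism types of low simple $I$-modules.

Let $N(I)\le t$ be the largest size of an independent family. Choose $I\subset J_0$ minimal under inclusion subject to $N(I)\ge|J_0\setminus I|$. Such a set exists because $J_0$ qualifies. Then
$$|I|\ge m-1-t,\qquad N(I\setminus\{i\})\le N(I)\quad(i\in I).\tag{7}$$

Fix an independent family $W_1,\dots,W_N$ with $N=N(I)$. Let $\mathcal R$ be the unital **$\mathbb F_p$-algebra** generated by the $S_j$, $j\in I$, acting on $\bigoplus_aW_a$. It is finite, since the matrix entries of its generators lie in a finite field.

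### Step 3. Every generator is needed

**Lemma 9.** For each $i\in I$, the operators $S_j$ with $j\in I\setminus\{i\}$ do not generate $\mathcal R$.

*Proof.* Put $I'=I\setminus\{i\}$ and suppose they do. Then some $\rho\in\operatorname{End}(V)$, a noncommutative polynomial over $\mathbb F_p$ in the $S_j$ with $j\in I'$, agrees with $S_i$ on every $W_a$. So the $W_a$ remain simple as $I'$-modules. By (7), they form an independent family of maximum size for $I'$.

By (4), $\rho$ also agrees with $S_i$ on $M=\bigoplus_a\Lambda W_a$. Define a linear map $\Delta:V\to\bar F^{A_i}$ by
$$\Delta(g)=(P_1g-P_2T_3\rho g)|_{A_i}.$$
On $M$ we have $T_3\rho=T_i$, so $\Delta(M)=0$.

Let $W$ be any low simple $I'$-module. Maximality gives $\Lambda W\cap M\ne0$. This intersection is an $I'$-submodule of $\Lambda W$, so $\lambda W\subset M$ for some $0\ne\lambda\in\Lambda$. By (4),
$$\lambda\,\Delta(g)=\Delta(\lambda g)=0\qquad(g\in W).$$
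Hence all of $\Delta(W)$ is supported on a set of at most $v$ points.

Now fix an isomorphism type $Z$ of low simple $I'$-modules. The homomorphisms $\psi:Z\to V$ with image in $V_0$ form an $\bar F$-vector space. Let $B_Z$ be the set of $\gamma\in A_i$ such that the $\gamma$-coordinate of $\Delta\circ\psi$ is nonzero for some $\psi$. A vector space over an infinite field is not a finite union of proper subspaces, so a single $\psi$ works for every $\gamma\in B_Z$. The previous paragraph gives $|B_Z|\le v$.

There are at most $t$ types, and $tv<u$. We can therefore choose $\alpha\in A_i$ outside every $B_Z$. Then
$$\Delta(g)(\alpha)=0\quad\text{whenever $g$ lies in a sum of low simple $I'$-modules.}\tag{8}$$

Take $G$ from Lemma 8 for this $\alpha$. Let $G_0\subset G$ be a minimal nonzero $\mathbb F_p$-subspace stable under the $S_j$ with $j\in I'$. Since $\mathbb F_p$ is perfect, the module $\bar F\otimes_{\mathbb F_p}G_0$ is semisimple. The $\bar F$-span of $G_0$ is a quotient of it and lies in $V_0$. So this span is a sum of low simple $I'$-modules.

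Choose $0\ne g\in G_0$. Then (8) contradicts (5) with $g'=\rho g$. ∎

In particular $N\ge1$. Otherwise $I=J_0\ne\emptyset$ and $\mathcal R=0$, contrary to the lemma.

### Step 4. Few generators suffice

**Lemma 10.** The algebra $\mathcal R$ is generated by at most $t(\omega(\ell)+2)-1$ of the $S_j$, $j\in I$.

*Proof.* We first recall a standard fact. If a finite unital subring of $M_w(\bar F)$ spans $M_w(\bar F)$, then it equals $M_w(K)$ in a suitable basis, for some finite field $K$. Indeed, its radical spans a nilpotent ideal and so is zero, and its centre consists of scalars. The Wedderburn theorems and the Skolem–Noether theorem then give the assertion.

Let $\mathcal R_a$ be the image of $\mathcal R$ in $\operatorname{End}(W_a)$, and let $w_a=\dim W_a$. By Burnside's theorem and this fact, $\mathcal R_a=M_{w_a}(K_a)$ in a suitable basis. Renumber so that $a=1,\dots,h$ represent the distinct kernels of the maps $\mathcal R\to\mathcal R_a$. These kernels are maximal ideals with zero intersection, so
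$$\mathcal R\cong\mathcal R_1\times\dots\times\mathcal R_h.$$

*The fields $K_a$.* Put $e_a=[K_aF:F]$. Let $\tau$ raise the coefficients of a polynomial to the $q$-th power. It commutes with every $T_j$ and preserves $V_0$. Hence each $\tau^bW_a$, $0\le b<e_a$, is a low simple $I$-module.

Write $K_a=\mathbb F_p(z)$. Some $\mathbb F_p$-polynomial in the $S_j$ acts on $W_a$ as the scalar $z$. It acts on $\tau^bW_a$ as $z^{q^b}$, so these $e_a$ modules are pairwise nonisomorphic. They are annihilated by the same $\mathbb F_p$-polynomials as $W_a$, so modules arising from different $a\le h$ are also nonisomorphic. By (6),
$$\sum_{a=1}^he_aw_a\le t.\tag{9}$$
Also, $[K_a:\mathbb F_p]$ divides $\ell e_a$, so it has at most $\omega(\ell)+e_a-1$ distinct prime factors.

*Generating one factor.* By Fact C, at most $2w_a-1$ of the $S_j$ generate $\operatorname{End}(W_a)$ over $\bar F$. Over $\mathbb F_p$ they generate $M_{w_a}(K')$ in some basis, for some finite field $K'$. This ring contains the matrix units, so adjoining another $S_j$ amounts to adjoining its entries to $K'$.

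Adjoining all the $S_j$ gives the field $K_a$. The degree of a compositum of finite fields is the least common multiple of the degrees. So one further generator for each prime dividing $[K_a:\mathbb F_p]$ suffices. Thus $\mathcal R_a$ is generated by at most $2w_a+e_a+\omega(\ell)-2$ of the $S_j$.

*Generating the product.* Together, the chosen generators give a subring that maps onto each $\mathcal R_a$. If these $h$ maps have distinct kernels on the subring, the Chinese remainder theorem shows that it is all of $\mathcal R$.

If two kernels coincide, the image of the subring in $\mathcal R_a\times\mathcal R_b$ is the graph of an isomorphism. Some $S_j$ lies outside this proper subring, and adjoining it separates the two kernels. Kernels that were distinct remain distinct, so at most $h-1$ such additions are needed.

Since $2w+e-1\le2we$ for positive integers $w,e$, the total number of generators is at most
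$$\sum_{a=1}^h\bigl(2w_a+e_a-1+\omega(\ell)\bigr)-1\ \le\ (\omega(\ell)+2)\sum_{a=1}^he_aw_a-1 .$$
Now apply (9). ∎

Lemmas 9 and 10, together with (7), give
$$m-1-t\le|I|\le t(\omega(\ell)+2)-1.$$
Hence $m\le t(\omega(\ell)+3)$, which proves Theorem 2. ∎

## 5. Proof of Theorem 3

For (a), we recover from the repair spaces a rational function that is constant on most of each rack. We then push the repair spaces forward along it. The hypothesis $2(v+1)>u$ says that every polynomial in $F[x]_{<u-v}$ has degree less than $u/2$.

**Short relations.** For distinct racks $a,b,j$, a *short relation* is a nontrivial identity
$$P_ag_a+P_bg_b+P_jg_j=0,\qquad g_a,g_b,g_j\in F[x]_{<u-v}.$$
All three coefficients are nonzero, because the rack polynomials are pairwise coprime of degree $u$. Two short relations satisfy
$$P_a(g_ag_j'-g_a'g_j)+P_b(g_bg_j'-g_b'g_j)=0.$$
Both brackets have degree less than $u$, so both vanish. Thus, if a short relation exists, the function
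$$\varphi_{abj}=-\frac{P_ag_a}{P_bg_b}$$
depends only on the ordered triple $(a,b,j)$. Permuting the triple changes it by a Möbius transformation.

Say that a rational function has *majority value* $y\in\mathbb P^1(F)$ on a rack if it equals $y$ at more than half of the rack's points. Each of $g_a,g_b$ has fewer than $u/2$ zeros. So $\varphi_{abj}$ has majority values $0,\infty,1$ on $A_a,A_b,A_j$ respectively.

**One function for all racks.** Take $H$ from Lemma 6. Let $U\subset D$ have size $s-2$, and let $a,b,j\in D\setminus U$ be distinct. By (1), the spaces $H_{U\cup\{a\}}$, $H_{U\cup\{b\}}$ and $H_{U\cup\{j\}}$ are pairwise complementary in $H_U$.

Every nonzero $h_b\in H_{U\cup\{b\}}$ therefore satisfies $h_a+h_b+h_j=0$ for some $h_a,h_j$ in the other two spaces. Dividing by $P_U$ gives a short relation. So $\varphi_{abj}$ exists, and
$$H_{U\cup\{a\}}=\varphi_{abj}\,H_{U\cup\{b\}}.\tag{10}$$

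Since $|D\setminus U|=m+1\ge4$, any four racks $a,b,j,j'$ lie in $D\setminus U$ for a suitable choice of $\alpha$, $D$ and $U$. By (10), multiplication by $\varphi_{abj}/\varphi_{abj'}$ preserves a finite nonzero space. This ratio is therefore a root of unity in $F(x)$, and hence lies in $F^*$.

Any two triples are connected by exchanging one rack at a time. So all the $\varphi_{abj}$ are Möbius transforms, over $F$, of a single function $\varphi$. It has distinct majority values $y_1,\dots,y_r$ on the racks. Since $r\le q$, a further Möbius transformation makes them all finite. Comparing majority values gives
$$\varphi_{abj}\in F^*\cdot\frac{\varphi-y_a}{\varphi-y_b}.\tag{11}$$

**Pushing forward.** Fix $i$ and $D$. Choose $\alpha\in A_i$ with $\varphi(\alpha)=y_i$, and take its space $H$ from Lemma 6. For $U\subset D$ of size $s-1$, put $Q_U(Y)=\prod_{a\in U}(Y-y_a)$.

By (10) and (11), the spaces $Q_U(\varphi)^{-1}H_U$ are $F^*$-multiples of one another. Let $W\subset F(x)$ be their common $F$-span. Its elements are regular at $\alpha$, since $Q_U(y_i)\ne0$.

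The substitution map
$$W\otimes_FF[Y]_{<s}\to F(x),\qquad Y\mapsto\varphi,$$
is injective. To see this, take $E\subset D$ of size $s$. The polynomials $Q_{E\setminus\{a\}}$, $a\in E$, form a basis of $F[Y]_{<s}$. Moreover,
$$Q_{E\setminus\{a\}}(\varphi)\,W\subset P_{E\setminus\{a\}}F[x]_{<u},$$
and the sum of the spaces on the right is direct.

Since $H=\bigoplus_{a\in E}H_{E\setminus\{a\}}$, each $h\in H$ has a unique preimage $\tilde h(x,Y)$. Put $h^*(Y)=\tilde h(\alpha,Y)$. The map $h\mapsto h^*$ is $\mathbb F_p$-linear, and $h^*(y_i)=h(\alpha)$.

Suppose $j\in D$ and $P_j\mid h$. Choose $E\ni j$. Then $h\in\bigoplus_{a\in E\setminus\{j\}}H_{E\setminus\{a\}}$, so $h^*(y_j)=0$. By (1), the values $h^*(y_j)$ form a space of dimension at most $\beta$. Thus $\{h^*:h\in H\}$ is a tight repair space for $y_i$ in the dimension-$m$ code on $y_1,\dots,y_r$. This proves (a).

For (b), apply Lemma 6 to an optimal layout $y_1,\dots,y_r$ with racks of size one. Lift its tight repair spaces along the polynomial from Lemma 7.

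For (c), necessity follows from the linear schemes constructed in (a) and Fact B(2). For sufficiency, choose $y_j$ of degree $g_j$ over $\mathbb F_p$, and apply the coprime-degree step and (b). ∎

For example, take $r=5$, $m=3$, $d=4$, $2(v+1)>u$, and $u=2^e$ with $e\le4616$. The smallest possible alphabet is then exactly $2^{4620}$, since $4620=2\cdot(2\cdot3\cdot5\cdot7\cdot11)$.

## 6. The families of Jin, Luo and Xing

We refer to the November 2019 version of [6]. In its Theorems 5.3–5.5, $d=r-1$ and $s\ge2$. The racks are the fibres of a degree-$u$ polynomial $\varphi$, namely a trace, a norm, or a power of a trace. In each case the set $Y$ of rack values is an additive or multiplicative subgroup of $F$.

**Proposition 11.** No such layout is optimal when $m\ge3$ and $s\ge2$.

*Proof.* Suppose it is optimal. For $\alpha\in A_i$, restrict the repair scheme to the codewords
$$f(x)=\frac{P_i(x)}{x-\alpha}\,f_0(\varphi(x)),\qquad\deg f_0<m.$$
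These vanish on $A_i\setminus\{\alpha\}$. The content of rack $j$ depends only on $f_0(y_j)$, and $f(\alpha)$ determines $f_0(y_i)$. So the dimension-$m$ RS code on $Y$ meets the cut-set bound. By Lemma 6 it does so with $\mathbb F_p$-linear repair.

The group $Y$ acts transitively on itself by maps that preserve cross-ratios. Hence $\kappa(Y\setminus\{y\})$ does not depend on $y$. Since $|Y|\ge5$, every quadruple omits some point, so this field equals $\kappa(Y)$. This contradicts Fact B(1). ∎

Choosing other racks does not rescue the three statements. Each row below satisfies the hypotheses of the indicated theorem but violates (2), which holds for every layout.

| Theorem in [6] | Parameters, in the notation of [6] | $q$ | $r$ | $u$ | $k$ | $m^s$ |
|---|---|---|---|---|---|---|
| 5.3 | $(p,t,\ell)=(3,4,3)$ | $3^4$ | 9 | 9 | 46 | $5^4$ |
| 5.4 | $(p,t,a,\ell)=(2,8,4,6)$ | $4^4$ | 15 | 17 | 203 | $11^4$ |
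| 5.5 | $(p,t,a,v,\ell)=(3,9,3,2,8)$ | $3^9$ | 13 | 1458 | 6560 | $4^9$ |

The step that fails in [6] is the asserted degree bound for the repair polynomials after reduction modulo $x^q-x$. The general trace framework of that paper is unaffected.
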